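\documentclass[10pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\g}{\gamma}
\newcommand{\E}{\mathcal{E}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\wto}{\rightharpoonup}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\grad}{\nabla_{\Sigma}\E}
\DeclareMathOperator{\intM}{intM}
\DeclareMathOperator{\BiLip}{BiLip}
\DeclareMathOperator{\dist}{dist}

\title{Existence and convergence of speed preserving gradient flows\\
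for generalized integral Menger curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct a speed preserving gradient flow for every generalized
integral Menger curvature $\intM^{(p,q)}$ in the subcritical range,
including the classical energies $\mathcal M_p$ for all $p>3$. The flow
lives in the exact energy space and exists for all time. Its orbit is
relatively compact in the norm topology, and all limit points are critical
knots of the initial knot type. For $q=2$ the whole trajectory converges,
with a rate. For $q\ge2$ we also obtain uniquely determined global Hilbert
gradient flows that subconverge strongly to critical knots.
\end{abstract}

\section{Introduction}

Integral Menger curvature $\mathcal M_p$, proposed by Gonzalez and Maddocks
\cite{GM}, assigns to a closed curve the integral of the $p$-th power of
the inverse circumradius over all triples of its points. For $p>3$ it is
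self-avoiding and regularizing \cite{SSvdM}, and its energy space is
$W^{2-2/p,p}$ \cite{Bl13}. Blatt and Reiter \cite{BR} placed it in the
family of \emph{generalized integral Menger curvatures}
\begin{equation}\label{eq:energy}
\intM^{(p,q)}(\g):=\iiint_{\T^3}
\frac{|(\g(y)-\g(x))\wedge(\g(z)-\g(x))|^q\,|\g'(x)||\g'(y)||\g'(z)|}
{\big(|\g(x)-\g(y)|\,|\g(y)-\g(z)|\,|\g(z)-\g(x)|\big)^p}
\dd x\dd y\dd z,
\end{equation}
where $\T:=\R/\mathbb Z$, $\g\colon\T\to\R^n$ and $n\ge2$. One has
$\mathcal M_p=2^p\intM^{(p,p)}$. Throughout this paper we write
$\E:=\intM^{(p,q)}$ and assume that the exponents are \emph{subcritical},
\begin{equation}\label{eq:range}
q\in(1,\infty),\qquad p\in\big(\tfrac23q+1,\,q+\tfrac23\big),
\qquad\text{so that}\qquad s:=\tfrac{3p-2}{q}-2\in\big(\tfrac1q,1\big).
\end{equation}
By \cite[Theorem 1]{BR} the energy space is $X:=W^{1+s,q}(\T,\R^n)$. We
use the norm
\[
\|h\|^q:=\|h\|_{L^q}^q+\|h'\|_{L^q}^q+[h']^q,\qquad
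[f]^q:=\int_\T\int_{-1/2}^{1/2}\frac{|f(u+w)-f(u)|^q}{|w|^{1+sq}}\dd w\dd u,
\]
and denote by $\OO\subset X$ the open set of injective regular curves.

Knappmann, Schumacher, Steenebr\"ugge and von der Mosel \cite{KSSvdM}
studied the Hilbert case $q=2$. They projected the gradient of $\E$ onto
the null space of the linearized logarithmic strain $\Sigma(\g)=\log|\g'|$,
so that the speed of the parametrization is conserved. Their main theorem
\cite[Theorem 1.1]{KSSvdM} gives a unique global solution of the resulting
flow. They also proved weak subconvergence, and left open whether the flow
converges to a projected critical point. The condition $q=2$ rules out
each of the classical energies $\mathcal M_p$. Here we remove this
condition and answer the convergence question.

For an initial curve $\g_0\in\OO$ and for $\g\in\OO$ set
\begin{align*}
\A&:=\Big\{\eta\in\OO:\ |\eta'|=|\g_0'|\text{ on }\T,\
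\int_\T\eta=\int_\T\g_0\Big\},\\
\TT_\g&:=\Big\{h\in X:\ \langle\g',h'\rangle=0\text{ on }\T,\
\int_\T h=0\Big\}.
\end{align*}
We call $\g$ a \emph{critical knot} if $D\E(\g)$ vanishes on $\TT_\g$.
The \emph{projected gradient} is the direction of steepest ascent in
$\TT_\g$,
\begin{equation}\label{eq:gradient}
\grad(\g):=\operatorname*{argmin}_{h\in\TT_\g}
\Big(\tfrac1q\|h\|^q-D\E(\g)h\Big).
\end{equation}
For $q=2$ this is the projected gradient of \cite{KSSvdM}, because
$\ker D\Sigma(\g)$ is the orthogonal sum of $\TT_\g$ and the constants,
which $D\E(\g)$ annihilates. We write $\g_t$ for the curve at time $t$ and
consider the flow
\begin{equation}\label{eq:flow}
\dot\g_t=-\grad(\g_t)\quad\text{for }t\ge0,\qquad \g_t|_{t=0}=\g_0 .
\end{equation}
Solutions are always understood to take values in $\OO$.

\begin{theorem}[Long time existence and strong subconvergence]\label{thm:main}
Assume \eqref{eq:range} and let $\g_0\in\OO$. Then \eqref{eq:flow} has a
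solution of class $C^1([0,\infty),X)$, and every such solution has the
following properties.
\begin{enumerate}
\item[\rm(i)] For all $t\ge0$ the curve $\g_t$ lies in $\A$ and in the
knot class of $\g_0$, and $\frac{d}{dt}\E(\g_t)=-\|\dot\g_t\|^q$.
\item[\rm(ii)] The orbit $\{\g_t:t\ge0\}$ is relatively compact in $X$,
and $\|\dot\g_t\|\to0$ as $t\to\infty$.
\item[\rm(iii)] The limit points of $\g_t$ as $t\to\infty$ form a
non-empty, compact, connected subset of $\A$. Each of them is a critical
knot in the knot class of $\g_0$ with energy
$E_\infty:=\lim_{t\to\infty}\E(\g_t)$.
\end{enumerate}
\end{theorem}

The choice $q=p>3$ yields a global gradient flow for $\mathcal M_p$ in
$W^{2-2/p,p}$. For the flow of \cite{KSSvdM} we can say more.

\begin{theorem}[Convergence in the Hilbert case]\label{thm:hilbert}
Let $q=2$, $p\in(\frac73,\frac83)$, $\g_0\in\OO$ and $E^*\ge\E(\g_0)$.
Then the solution of \eqref{eq:flow} converges in $X$ to a critical knot
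$\g_\infty$. There are $\ell<\infty$ and $\theta\in[\frac12,1)$, depending
only on $n$, $p$, $E^*$ and the function $|\g_0'|$, such that
$\int_0^\infty\|\dot\g_t\|\dd t\le\ell$ and
\[
\|\g_t-\g_\infty\|\le
\begin{cases}
Ce^{-ct}&\text{if }\theta=\frac12,\\
C(1+t)^{-\frac{1-\theta}{2\theta-1}}&\text{if }\theta>\frac12,
\end{cases}
\]
where $c,C>0$ may depend on $\g_0$. Moreover, the critical knots in $\A$
attain only finitely many energy values in $[0,E^*]$.
\end{theorem}

For $q\ne2$ we do not prove that the solution of \eqref{eq:flow} is
unique, or that it has only one limit point. If $q\ge 2$, uniqueness can
be restored by measuring velocities in a Hilbert space contained in $X$.

\begin{theorem}[Hilbert gradient flows for $q\ge2$]\label{thm:smooth}
Assume \eqref{eq:range} with $q\ge2$, let $r\ge s+\frac12-\frac1q$, and
equip $\HH:=W^{1+r,2}(\T,\R^n)$ with any inner product inducing its
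topology. Let $\nabla_\Sigma^\HH\E(\g)$ be the Riesz representative of
$D\E(\g)$ in $\TT_\g\cap\HH$. For every $\g_0\in\OO\cap\HH$ the equation
\[
\dot\g_t=-\nabla_\Sigma^\HH\E(\g_t)
\]
has a unique solution in $C^1([0,\infty),\HH)$ starting at $\g_0$. It stays
in $\A$ and in the knot class of $\g_0$, and its energy does not increase.
There are sequences $t_k\to\infty$ with
$t_k\|\dot\g_{t_k}\|_\HH^2\to0$. Each of them has a subsequence along
which $\g_{t_k}$ converges strongly in $X$ to a critical knot in the knot
class of $\g_0$.
\end{theorem}

The case $q=2$, $r=s$ is the flow of \cite{KSSvdM}. For $\mathcal M_p$ one
may take $\HH=W^{5/2,2}$ for all $p>3$, and $\HH=W^{2,2}$ for $3<p\le6$.

The earlier result closest to Theorem~\ref{thm:main} is due to Matt,
Steenebr\"ugge and von der Mosel \cite{MSvdM}. They cover the range
\eqref{eq:range} by minimizing movements, but they work in the smaller
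space $W^{1+s+\varepsilon,q}$, $\varepsilon>0$, and add a strain penalty to
the energy. Existence for $\varepsilon=0$ and subconvergence to critical
points are left open in \cite[Remark 1.3]{MSvdM}. Theorem~\ref{thm:main}
provides both, with the constraint of \cite{KSSvdM} in place of the
penalty.

Freches, Schumacher, Steenebr\"ugge and von der Mosel \cite{FSSvdM} proved
the Palais--Smale condition and strong subconvergence on the manifold of
arclength parametrized knots. They treat tangent-point energies in the
Hilbert case, and sums of the bending energy and a knot energy. They report
that Freches's thesis extends this to $\intM^{(p,2)}$, and they announce
work on the Palais--Smale condition for non-Hilbert tangent-point energies.
Thus, for $q=2$ and unit speed, strong subconvergence is not new.
D\"ohrer and Freches \cite{DF} obtained full convergence for tangent-point
energies in the Hilbert case, following the treatment of the bending energy
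by Okabe and Schrader \cite{OS}. Earlier, Blatt \cite{Bl18} had proved
convergence of the $L^2$-flow of O'Hara's energies. In \cite{DF} it is noted
that the Fredholm property of the Hessian carries over to $\intM^{(p,2)}$,
while analyticity appears to be harder. Our proof of
Theorem~\ref{thm:hilbert} follows the {\L}ojasiewicz--Simon scheme of
\cite{OS,DF} and supplies this analyticity. It also needs no smoothness of
critical knots, and so applies to arbitrary initial speed.

The main obstacle for $q\neq2$ is that no Lipschitz estimate for $\grad$ is
available, while continuity alone does not suffice to solve an ordinary
differential equation in $X$. Our key observation is that the differentials
of $\E$ and of $\|\cdot\|^q$ are both homogeneous of degree $q-1$ on the
part of a sequence that fails to converge strongly. Consequently $\grad$
enlarges this part by at most a constant factor
(Proposition~\ref{prop:defect}). This permits an existence proof by a
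measure of non-compactness, a method going back to Ambrosetti \cite{Am} and
Szufla \cite{Sz}.

We end the introduction with some notation. Let $W:=W^{s,q}(\T)$, with
values in a Euclidean space that is clear from the context. Since $sq>1$,
the embeddings $W\subset C^0$ and $X\subset C^1$ are compact; see
\cite[Appendix A]{KSSvdM}. From the definition of the seminorm,
\begin{equation}\label{eq:product}
[f_1f_2]\le\|f_1\|_\infty[f_2]+\|f_2\|_\infty[f_1],\qquad
[1/f]\le[f]/\min|f|^2 .
\end{equation}
We put $\BiLip(\g):=\inf_{x\ne y}|\g(x)-\g(y)|/|x-y|_\T$. This quantity is
at most $\min|\g'|$, and it is $1$-Lipschitz with respect to
$\|\g'\|_\infty$. The set $\OO$ is the union of the weakly sequentially
compact sets
\[
\OO_\Lambda:=\{\g\in X:\ \|\g\|\le\Lambda,\ \BiLip(\g)\ge1/\Lambda\},
\qquad\Lambda\ge1 .
\]
Unless stated otherwise, constants $c,C>0$ depend only on $n,p,q$ and
$\Lambda$. Finally, $j(x):=|x|^{q-2}x$ and $j(0):=0$.

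\section{The energy and its differential}\label{sec:energy}

As in \cite[Lemma 1.1]{BR}, we label a triple of parameters as $u-v$, $u$,
$u+w$ so that the longest of the three arcs between them joins $u+w$ to
$u-v$. Let
\begin{gather*}
\Omega:=\{(u,v,w):u\in\T,\ v,w>0,\ \max\{v,w\}<1-v-w\},\\
\dd\mu:=6\,(vw)^{q-p}(v+w)^{-p}\dd u\dd v\dd w,
\end{gather*}
and denote the norm of $L^q(\mu)$ by $\|\cdot\|_\mu$. For continuous $f$
define the following functions on $\Omega$:
\begin{gather*}
A_-f:=\int_0^1f(u-yv)\dd y,\qquad A_+f:=\int_0^1f(u+yw)\dd y,\qquad
A_0f:=\frac{vA_-f+wA_+f}{v+w},\\
\Delta f:=A_+f-A_-f,\qquad
\omega f:=\int_0^1\big(|f(u-yv)-f(u)|+|f(u+yw)-f(u)|\big)\dd y .
\end{gather*}
The next lemma is a linear version of estimates in \cite{BR}. It is proved
in Appendix~\ref{sec:appendix}.

\begin{lemma}\label{lem:norm}
For all $f\in W$ one has
$c[f]\le\|\Delta f\|_\mu\le\|\omega f\|_\mu\le C[f]$.
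\end{lemma}

The sides of the triangle $\g(u-v),\g(u),\g(u+w)$ are $vA_-\g'$, $wA_+\g'$
and $(v+w)A_0\g'$. Moreover, $A_-\g'\wedge A_+\g'=A_-\g'\wedge\Delta\g'$.
Hence \eqref{eq:energy} becomes
\begin{equation}\label{eq:Phi}
\E(\g)=\|\Phi(\g)\|_\mu^q,\qquad\Phi(\g):=B_\g\g,\qquad
B_\g h:=\beta(\g)\wedge\Delta h',
\end{equation}
where
\[
\beta(\g):=\left(\frac{|\g'(u-v)|\,|\g'(u)|\,|\g'(u+w)|}
{\big(|A_-\g'|\,|A_+\g'|\,|A_0\g'|\big)^p}\right)^{1/q}A_-\g' .
\]
Since $|v+w|_\T\ge(v+w)/2$ on $\Omega$, the six moduli in this formula lie
between $\frac12\BiLip(\g)$ and $\|\g'\|_\infty$. In particular,
$c\le|\beta(\g)|\le C$ for $\g\in\OO_\Lambda$.

\begin{proposition}\label{prop:structure}
The map $\Phi\colon\OO\to L^q(\mu)$ is real analytic. The energy $\E$ is of
class $C^1$ on $\OO$. Its differential is locally Lipschitz if $q\ge2$, and
$\E$ is real analytic if $q=2$. For $\g\in\OO_\Lambda$ and $h\in X$ one has
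$\|D\E(\g)\|_{X^*}\le C$ and
\begin{gather}
\|D\Phi(\g)h-B_\g h\|_\mu\le C\|h'\|_\infty,\qquad
\|D^2\Phi(\g)(h,h)\|_\mu\le C\|h'\|_\infty\|h\|,\label{eq:DPhi}\\
\Big|D\E(\g)h-q\int_\Omega\langle j(B_\g\g),B_\g h\rangle\dd\mu\Big|
\le C\|h'\|_\infty .\label{eq:DE}
\end{gather}
\end{proposition}

\begin{proof}
Each of the six vectors in the definition of $\beta$ is the image of $\g'$
under a bounded linear map $C^0\to L^\infty(\mu)$. By the binomial series,
real powers are analytic on the open set of functions in $L^\infty(\mu)$
with positive essential infimum. Applying this to the squared moduli, we
see that $\beta\colon\OO\to L^\infty(\mu)$ is analytic. Differentiating the
formula for $\beta$ gives
\[
|D\beta(\g)h|\le C\|h'\|_\infty,\qquad
|D^2\beta(\g)(h,h)|\le C\|h'\|_\infty^2\qquad\text{on }\OO_\Lambda .
\]
By Lemma~\ref{lem:norm} the linear map $\g\mapsto\Delta\g'$ is bounded from
$X$ to $L^q(\mu)$. So $\Phi$ is analytic, and \eqref{eq:DPhi} follows from
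\begin{align*}
D\Phi(\g)h&=B_\g h+D\beta(\g)h\wedge\Delta\g',\\
D^2\Phi(\g)(h,h)&=2D\beta(\g)h\wedge\Delta h'
+D^2\beta(\g)(h,h)\wedge\Delta\g'.
\end{align*}
The functional $F\mapsto\|F\|_\mu^q$ is of class $C^1$ with differential
$q\int\langle j(F),\cdot\rangle\dd\mu$. This differential is locally
Lipschitz for $q\ge2$, and the functional is quadratic for $q=2$. The
remaining claims now follow from the chain rule and H\"older's inequality.
\end{proof}

The operator $B_\g$ controls the normal part of the highest order
oscillations of $h$.

\begin{lemma}\label{lem:coercive}
For $\g\in\OO_\Lambda$ and $h\in X$,
\[
[h']\le C\big(\|B_\g h\|_\mu+[\langle\g',h'\rangle]+\|h'\|_\infty\big).
\]
\end{lemma}

\begin{proof}
We have
$|\Delta\langle\g',h'\rangle-\langle\g'(u),\Delta h'\rangle|
\le\|h'\|_\infty\,\omega\g'$ and $|\g'(u)-A_-\g'|\le\omega\g'$. Therefore
\[
|\langle A_-\g',\Delta h'\rangle|
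\le|\Delta\langle\g',h'\rangle|+3\|h'\|_\infty\,\omega\g'.
\]
The inequality $|a||b|\le|a\wedge b|+|\langle a,b\rangle|$ with
$a=A_-\g'$ and $b=\Delta h'$ now gives
\[
|\Delta h'|\le C\big(|B_\g h|+|\Delta\langle\g',h'\rangle|
+\|h'\|_\infty\,\omega\g'\big).
\]
Take $L^q(\mu)$-norms and apply Lemma~\ref{lem:norm}.
\end{proof}

To evaluate $D\E$ along weakly convergent sequences we use a variant of the
Brezis--Lieb lemma \cite{BL}.

\begin{lemma}\label{lem:split}
Let $\nu$ be a $\sigma$-finite measure. Let $(Z_k)$ and $(Y_k)$ be bounded
in $L^q(\nu)$ with $Y_k\to0$ almost everywhere, and let
$|U_k|\le U\in L^q(\nu)$. Then
$\int|j(U_k+Z_k)-j(Z_k)|\,|Y_k|\dd\nu\to0$.
\end{lemma}

\begin{proof}
The map $j$ is continuous and homogeneous of degree $q-1$. Distinguishing
the cases $|a|\le\delta|b|$ and $|a|>\delta|b|$, we find for each
$\varepsilon>0$ a constant $C_\varepsilon$ with
$|j(a+b)-j(b)|\le\varepsilon|b|^{q-1}+C_\varepsilon|a|^{q-1}$. So the
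integral is at most
\[
\varepsilon\|Z_k\|_{L^q}^{q-1}\|Y_k\|_{L^q}
+C_\varepsilon\int U^{q-1}|Y_k|\dd\nu .
\]
The sequence $|Y_k|$ is bounded in $L^q$ and tends to $0$ almost
everywhere, so it converges weakly to $0$. Let $k\to\infty$, then
$\varepsilon\to0$.
\end{proof}

\begin{corollary}\label{cor:split}
Let $\eta_k\in\OO_\Lambda$, and suppose $\eta_k\wto\eta$ and $h_k\wto0$ in
$X$. Then
\[
D\E(\eta_k)h_k=q\int_\Omega
\big\langle j\big(B_{\eta_k}(\eta_k-\eta)\big),B_{\eta_k}h_k\big\rangle
\dd\mu+o(1).
\]
In particular,
$|D\E(\eta_k)h_k|\le C\|\eta_k-\eta\|^{q-1}\|h_k\|+o(1)$.
\end{corollary}

\begin{proof}
Since $\|h_k'\|_\infty\to0$, the error in \eqref{eq:DE} tends to zero and
$Y_k:=B_{\eta_k}h_k\to0$ pointwise. Apply Lemma~\ref{lem:split} with
$Z_k:=B_{\eta_k}(\eta_k-\eta)$, $U_k:=B_{\eta_k}\eta$ and
$U:=C|\Delta\eta'|$.
\end{proof}

\section{The speed constraint and the projected gradient}\label{sec:gradient}

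We first construct an explicit projection onto $\TT_\g$. The correction
that restores periodicity is the one used in \cite{SSW} and
\cite[Lemma 5.2]{KSSvdM}. For $\g\in\OO$ put
\[
Q_\g:=\Id-\frac{\g'\otimes\g'}{|\g'|^2},\qquad
\Theta_\g:=\int_\T Q_\g\dd u .
\]
The matrix $\Theta_\g$ is positive definite. Otherwise $\g'$ would be
parallel to a fixed unit vector $e$ everywhere, so $\langle\g',e\rangle$
would have a strict sign, although its integral vanishes. For $h\in X$ let
$P_\g h$ be the function with mean zero and derivative
\begin{equation}\label{eq:P}
(P_\g h)'=Q_\g\Big(h'-\Theta_\g^{-1}\int_\T Q_\g h'\dd u\Big).
\end{equation}
The right-hand side has integral zero, so $P_\g h$ is periodic.

\begin{lemma}\label{lem:P}
The operator $P_\g$ is a projection of $X$ onto $\TT_\g$, and $P_\g\g=0$.
For $\g,\eta\in\OO_\Lambda$,
\[
|\Theta_\g^{-1}|\le C,\qquad\|P_\g\|_{\mathcal L(X)}\le C,\qquad
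\|P_\g-P_\eta\|_{\mathcal L(X)}\le C\|\g-\eta\|.
\]
If $\eta_k\in\OO_\Lambda$ and $\eta_k\wto\eta$, then
$P_{\eta_k}h\wto P_\eta h$ for each $h\in X$.
\end{lemma}

\begin{proof}
The first sentence follows from $Q_\g\g'=0$ and from $Q_\g h'=h'$ for
$h\in\TT_\g$. The bound on $\Theta_\g^{-1}$ holds because $\OO_\Lambda$ is
compact in $C^1$. By \eqref{eq:product} we have $\|Q_\g\|_W\le C$ and
$\|Q_\g-Q_\eta\|_W\le C\|\g-\eta\|$. The latter also gives
$|\Theta_\g^{-1}-\Theta_\eta^{-1}|\le C\|\g-\eta\|$, and the operator
estimates follow from \eqref{eq:P}. Finally, $P_{\eta_k}h$ is bounded in
$X$ and converges to $P_\eta h$ in $C^1$.
\end{proof}

The map
\[
Ih:=\Big(h,\ h',\ \frac{h'(u+w)-h'(u)}{|w|^{s+1/q}}\Big)
\]
embeds $X$ isometrically into $L^q(\nu)$, where $\nu$ is Lebesgue measure
on the disjoint union of $\T$, $\T$ and $\T\times(-\frac12,\frac12)$. So
$X$ is reflexive, and $\frac1q\|\cdot\|^q$ is strictly convex with
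continuous differential $J(g)h=\int\langle j(Ig),Ih\rangle\dd\nu$. The
minimizer $g=\grad(\g)$ in \eqref{eq:gradient} therefore exists, is unique,
and is characterized by
\begin{equation}\label{eq:EL}
g\in\TT_\g,\qquad J(g)h=D\E(\g)h\quad\text{for all }h\in\TT_\g .
\end{equation}
Consequently
\begin{equation}\label{eq:slope}
D\E(\g)g=\|g\|^q,\qquad
\|g\|^{q-1}=\|D\E(\g)|_{\TT_\g}\|_{\TT_\g^*},
\end{equation}
and $\grad$ is bounded on each $\OO_\Lambda$. The following estimate takes
the place of a Lipschitz bound.

\begin{proposition}[Defect estimate]\label{prop:defect}
Let $\eta_k\in\OO_\Lambda$, and suppose $\eta_k\wto\eta$ and
$g_k:=\grad(\eta_k)\wto g_*$ in $X$. Then $g_*\in\TT_\eta$ and
\[
\limsup_{k\to\infty}\|g_k-g_*\|\le C\limsup_{k\to\infty}\|\eta_k-\eta\|.
\]
\end{proposition}

\begin{proof}
Both sequences converge in $C^1$, so $g_*\in\TT_\eta$. Put
$d:=\limsup\|\eta_k-\eta\|$ and
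\[
z_k:=g_k-g_*,\qquad e_k:=(P_\eta-P_{\eta_k})g_*,\qquad
h_k:=z_k+e_k=g_k-P_{\eta_k}g_*\in\TT_{\eta_k}.
\]
Passing to a subsequence, we may assume that $\|z_k\|$ converges to its
upper limit $\zeta$. By Lemma~\ref{lem:P} and the bound $\|g_*\|\le C$, we
have $e_k\wto0$ and $\limsup\|e_k\|\le Cd$. Thus $h_k\wto0$, and
$Ih_k\to0$ almost everywhere. Lemma~\ref{lem:split} with $U_k=Ig_*$,
$Z_k=Iz_k$ and $Y_k=Ih_k$ yields
\[
J(g_k)h_k=J(z_k)(z_k+e_k)+o(1)\ge\|z_k\|^q-\|z_k\|^{q-1}\|e_k\|+o(1).
\]
On the other hand, \eqref{eq:EL} and Corollary~\ref{cor:split} give
\[
J(g_k)h_k=D\E(\eta_k)h_k
\le C\|\eta_k-\eta\|^{q-1}(\|z_k\|+\|e_k\|)+o(1).
\]
In the limit, $\zeta^q\le C(\zeta^{q-1}d+d^{q-1}\zeta+d^q)$. Young's
inequality now implies $\zeta\le Cd$.
\end{proof}

\begin{corollary}\label{cor:continuous}
The map $\grad\colon\OO\to X$ is continuous.
\end{corollary}

\begin{proof}
Let $\eta_k\to\eta$ in $\OO$. Each subsequence of $g_k:=\grad(\eta_k)$ has
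a further subsequence with a weak limit $g_*\in\TT_\eta$. By
Proposition~\ref{prop:defect} the convergence is strong. For
$h\in\TT_\eta$ we may thus pass to the limit in
$J(g_k)P_{\eta_k}h=D\E(\eta_k)P_{\eta_k}h$. By \eqref{eq:EL} this shows
$g_*=\grad(\eta)$.
\end{proof}

\section{Short time existence}\label{sec:short}

Let $S_m$ denote convolution with the $m$-th Fej\'er kernel. Translations
act isometrically and continuously on $X$. Hence the finite rank operators
$S_m$ satisfy $\|S_m\|_{\mathcal L(X)}\le1$ and $S_mx\to x$ for all
$x\in X$. For a bounded sequence $(x_k)$ in $X$ define
\[
\chi(x_k):=\limsup_{m\to\infty}\,\limsup_{k\to\infty}\|(\Id-S_m)x_k\|.
\]

\begin{lemma}\label{lem:chi}
\begin{enumerate}
\item[\rm(i)] If $x_k\wto x$, then $\chi(x_k)=\limsup_k\|x_k-x\|$.
\item[\rm(ii)] Every bounded sequence $(x_k)$ has a subsequence
$x_{k_l}\wto x$ with $\chi(x_k)\le2\limsup_l\|x_{k_l}-x\|$.
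\end{enumerate}
\end{lemma}

\begin{proof}
(i) The vectors $(\Id-S_m)x_k$ and $x_k-x$ differ in norm by at most
$\|S_m(x_k-x)\|+\|(\Id-S_m)x\|$. The first term tends to $0$ as
$k\to\infty$, and the second as $m\to\infty$.

(ii) Choose increasing sequences $m_l$ and $k_l$ with
$\|(\Id-S_{m_l})x_{k_l}\|\to\chi(x_k)$. After passing to a subsequence in
$l$, we have $x_{k_l}\wto x$. Now use
$\|(\Id-S_{m_l})x_{k_l}\|\le2\|x_{k_l}-x\|+\|(\Id-S_{m_l})x\|$.
\end{proof}

\begin{theorem}[Short time existence]\label{thm:short}
For each $\Lambda\ge1$ there is $T=T(n,p,q,\Lambda)>0$ such that
\eqref{eq:flow} has a solution in $C^1([0,T],X)$ for every
$\g_0\in\OO_\Lambda$.
\end{theorem}

\begin{proof}
There is $\rho>0$, independent of $\g_0\in\OO_\Lambda$, such that the
closed ball $\overline B_\rho(\g_0)\subset X$ lies in $\OO_{2\Lambda}$. Let
$G>0$ bound $\|\grad\|$ on $\OO_{2\Lambda}$, and set $T:=\rho/G$. For
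$k\ge1$ define $\g^k_t:=\g_0$ for $t\le0$, and
\begin{equation}\label{eq:delay}
\g_t^k:=\g_0-\int_0^tg^k_\tau\dd\tau\quad\text{for }0\le t\le T,
\qquad g^k_\tau:=\grad\big(\g^k_{\tau-1/k}\big).
\end{equation}
By Corollary~\ref{cor:continuous} this determines $\g^k$ successively on
intervals of length $1/k$. The paths $\g^k$ are $G$-Lipschitz and remain in
$\overline B_\rho(\g_0)$.

A diagonal argument over the rational times provides a subsequence, not
relabelled, and a $G$-Lipschitz path $t\mapsto\g_t\in\overline B_\rho(\g_0)$
such that $\g_t^k\wto\g_t$ for every $t\in[0,T]$. The function
$d(t):=\limsup_k\|\g_t^k-\g_t\|$ is Lipschitz continuous. We claim that it
vanishes.

Fix $\tau\in[0,T]$. Since $\|\g^k_{\tau-1/k}-\g^k_\tau\|\le G/k$, we have
$\g^k_{\tau-1/k}\wto\g_\tau$ with the same defect $d(\tau)$. Applying
Proposition~\ref{prop:defect} to the subsequence of $(g_\tau^k)_k$ given by
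Lemma~\ref{lem:chi}(ii), we find $\chi(g^k_\tau)\le Cd(\tau)$.

Now apply $\Id-S_m$ to \eqref{eq:delay} and take the upper limits in $k$
and then in $m$. The integrands $\|(\Id-S_m)g_\tau^k\|$ are continuous in
$\tau$ and bounded by $2G$, so Fatou's lemma for upper limits applies both
times. With Lemma~\ref{lem:chi}(i) we obtain
\[
d(t)=\chi(\g_t^k)\le\int_0^t\chi(g^k_\tau)\dd\tau
\le C\int_0^td(\tau)\dd\tau .
\]
Gronwall's inequality gives $d\equiv0$. By Corollary~\ref{cor:continuous}
and dominated convergence, \eqref{eq:delay} turns into
$\g_t=\g_0-\int_0^t\grad(\g_\tau)\dd\tau$. The integrand is continuous, so
this is a $C^1$ solution.
\end{proof}

\section{Long time existence and subconvergence}\label{sec:long}

We fix $\g_0\in\OO$ and write $\sigma:=|\g_0'|\in W$. Our a priori
estimate rests on the following consequence of
\cite[Theorem 1 and Proposition 2.1]{BR}. For each $E^*$ there is a constant
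$K$ such that every injective $\Gamma\in C^1(\T,\R^n)$ with $|\Gamma'|=1$
and $\E(\Gamma)\le E^*$ satisfies $[\Gamma']\le K$ and
$\BiLip(\Gamma)\ge1/K$. We transfer this to speed $\sigma$ as in
\cite[Section 6]{KSSvdM}.

\begin{lemma}[A priori estimates]\label{lem:apriori}
For each $E^*<\infty$ there is $\Lambda$ such that
$\{\g\in\A:\E(\g)\le E^*\}\subset\OO_\Lambda$.
\end{lemma}

\begin{proof}
Let $L:=\int_\T\sigma$. The function $\psi(u):=L^{-1}\int_0^u\sigma$ induces
a $C^1$-diffeomorphism of $\T$ that does not depend on $\g\in\A$. The curve
$\Gamma:=L^{-1}\g\circ\psi^{-1}$ has unit speed and energy
$L^{sq-1}\E(\g)$. Hence $[\Gamma']$ and $1/\BiLip(\Gamma)$ are uniformly
bounded. Since $\psi$ is bilipschitz, the same holds for $1/\BiLip(\g)$
and, by a change of variables, for $[\Gamma'\circ\psi]$. Now
$\g'=\sigma\cdot(\Gamma'\circ\psi)$ is bounded in $W$ by
\eqref{eq:product}, and the mean of $\g$ is fixed.
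\end{proof}

Next we prove a strong form of the Palais--Smale condition, in which the
differentials need only tend to zero on fixed test functions. The idea of
testing with a projection of $\eta_k-\eta$ is also used in \cite{FSSvdM}.

\begin{proposition}[Compactness]\label{prop:PS}
Let $\eta_k\in\A$ have bounded energy, and suppose that
\begin{equation}\label{eq:weakPS}
D\E(\eta_k)P_{\eta_k}h\to0\qquad\text{for every }h\in C^\infty(\T,\R^n).
\end{equation}
Then a subsequence converges strongly in $X$ to a critical knot in $\A$.
Condition \eqref{eq:weakPS} holds in particular if $\grad(\eta_k)\to0$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:apriori} the $\eta_k$ lie in some $\OO_\Lambda$. The last
assertion therefore follows from \eqref{eq:slope} and Lemma~\ref{lem:P}.
The functionals $D\E(\eta_k)P_{\eta_k}$ are bounded in $X^*$, so
\eqref{eq:weakPS} extends by density to all $h\in X$.

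Pass to a subsequence with $\eta_k\wto\eta$. Then $\eta\in\A\cap\OO_\Lambda$.
Put $z_k:=\eta_k-\eta$. Because $P_{\eta_k}\eta_k=0$, we have
\begin{equation}\label{eq:test}
D\E(\eta_k)P_{\eta_k}z_k=-D\E(\eta_k)P_{\eta_k}\eta\to0 .
\end{equation}
The identity $|\eta_k'|=|\eta'|$ means that
$\langle\eta_k',z_k'\rangle=\frac12|z_k'|^2$. By \eqref{eq:product},
\begin{equation}\label{eq:tangential}
\|\langle\eta_k',z_k'\rangle\|_W\le C\|z_k'\|_\infty\|z_k\|\to0 .
\end{equation}
It follows that
\[
(z_k-P_{\eta_k}z_k)'=\frac{\langle\eta_k',z_k'\rangle}{|\eta_k'|^2}\,\eta_k'
+Q_{\eta_k}\Theta_{\eta_k}^{-1}\int_\T Q_{\eta_k}z_k'\dd u\to0
\quad\text{in }W .
\]
As $z_k$ has mean zero, $z_k-P_{\eta_k}z_k\to0$ in $X$. Thus
\eqref{eq:test} gives $D\E(\eta_k)z_k\to0$. Corollary~\ref{cor:split} with
$h_k=z_k$ turns this into $\|B_{\eta_k}z_k\|_\mu\to0$.
Lemma~\ref{lem:coercive} and \eqref{eq:tangential} then show $[z_k']\to0$,
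so $\eta_k\to\eta$ in $X$. Passing to the limit in \eqref{eq:weakPS} gives
$D\E(\eta)P_\eta h=0$ for all $h\in X$. Hence $\eta$ is critical.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Consider a $C^1$ solution on any interval starting at $0$. Since
$\dot\g_t\in\TT_{\g_t}$, both $|\g_t'|^2$ and $\int_\T\g_t$ have time
derivative zero. So $\g_t\in\A$. The energy identity is the first formula
in \eqref{eq:slope}. The knot class of a regular embedded curve is constant
in a $C^1$-neighbourhood of that curve \cite{Re}, hence constant along the
flow. This proves (i).

By Lemma~\ref{lem:apriori}, every solution stays in one set $\OO_\Lambda$
determined by $\g_0$. Theorem~\ref{thm:short} therefore extends any
solution on a compact interval by a fixed time $T$. Iterating gives a
solution on $[0,\infty)$.

For any global solution, (i) implies
$\int_0^\infty\|\dot\g_t\|^q\dd t\le\E(\g_0)$. Let $t_k\to\infty$ be
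arbitrary. Then $\varepsilon_k:=\int_{t_k}^{t_k+1}\|\dot\g_t\|^q\dd t\to0$.
Choose $\tau_k\in[t_k,t_k+1]$ with
$\|\grad(\g_{\tau_k})\|^q\le\varepsilon_k$. By Proposition~\ref{prop:PS}, a
subsequence of $\g_{\tau_k}$ converges in $X$ to a critical knot
$\eta\in\A$. Since $\|\g_{\tau_k}-\g_{t_k}\|\le\varepsilon_k^{1/q}$, the
corresponding subsequence of $\g_{t_k}$ has the same limit. Along it,
$\dot\g_{t_k}\to-\grad(\eta)=0$ by Corollary~\ref{cor:continuous}. As
$(t_k)$ was arbitrary, (ii) follows.

We have also seen that all limit points are critical knots in $\A$. By
continuity they have energy $E_\infty$ and the knot class of $\g_0$. They
form the intersection of the nested, non-empty, compact, connected sets
$\overline{\{\g_t:t\ge N\}}$, $N\in\mathbb N$. This proves (iii).
\end{proof}

\section{Convergence in the Hilbert case}\label{sec:hilbert}

In this section $q=2$. We use the {\L}ojasiewicz--Simon inequality
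\cite{Si} in the following form, which is a special case of
\cite[Theorem 1]{FM}.

\begin{theorem}[{\L}ojasiewicz--Simon]\label{thm:LS}
Let $f$ be a real analytic function near the origin of a real Hilbert
space. Suppose that $Df(0)=0$ and that the Hessian of $f$ at $0$ is a
Fredholm operator of index zero. Then there are $\theta\in[\frac12,1)$ and
$c>0$ such that $\|Df(h)\|\ge c|f(h)-f(0)|^\theta$ for all $h$ near $0$.
\end{theorem}

\begin{proposition}\label{prop:LSlocal}
For each critical knot $\g\in\A$ there are $\theta\in[\frac12,1)$, $c>0$
and a neighbourhood $U$ of $\g$ in $\A$ such that
$\|\grad(\eta)\|\ge c|\E(\eta)-\E(\g)|^\theta$ for all $\eta\in U$.
\end{proposition}

\begin{proof}
Constants in this proof may depend on $\g$.

\emph{Step 1: an analytic chart.}
For scalar $\lambda\in W$ let $Y\lambda\in X$ be the function with mean
zero and derivative
\[
(Y\lambda)'=\frac{\lambda\g'}{|\g'|^2}
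-Q_\g\Theta_\g^{-1}\int_\T\frac{\lambda\g'}{|\g'|^2}\dd u .
\]
The operator $Y\colon W\to X$ is bounded, and
$\langle\g',(Y\lambda)'\rangle=\lambda$. Thus $(h,\lambda)\mapsto h+Y\lambda$
is an isomorphism from $\TT_\g\times W$ onto the functions in $X$ with mean
zero. The curve $\g+h+Y\lambda$ has the same speed as $\g$ if and only if
\[
\lambda+\tfrac12|h'+(Y\lambda)'|^2=0 .
\]
This is a polynomial equation in the Banach algebra $W$, and its
$\lambda$-derivative at $(0,0)$ is the identity. By the analytic implicit
function theorem, its solutions near $(0,0)$ form the graph of an analytic
map $h\mapsto\lambda(h)$. Differentiating the equation gives
\[
\lambda(0)=0,\qquad D\lambda(0)=0,\qquad D^2\lambda(0)(h,h)=-|h'|^2 .
\]
Hence $\Psi(h):=\g+h+Y\lambda(h)$ parametrizes a neighbourhood of $\g$ in
$\A$. By Proposition~\ref{prop:structure}, the function $f:=\E\circ\Psi$ is
analytic near $0\in\TT_\g$, and $Df(0)=0$.

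\emph{Step 2: the Hessian.}
For $h\in\TT_\g$, formula \eqref{eq:Phi} and the chain rule give
\[
D^2f(0)(h,h)=2\|D\Phi(\g)h\|_\mu^2
+2\int_\Omega\langle\Phi(\g),D^2\Phi(\g)(h,h)\rangle\dd\mu
-D\E(\g)Y\big(|h'|^2\big).
\]
By \eqref{eq:DPhi} and \eqref{eq:product}, the last two terms are bounded in
modulus by $C\|h'\|_\infty\|h\|$, and the first is at least
$\|B_\g h\|_\mu^2-C\|h'\|_\infty^2$. Since $\langle\g',h'\rangle=0$ and $h$
has mean zero, Lemma~\ref{lem:coercive} gives
$\|h\|\le C(\|B_\g h\|_\mu+\|h'\|_\infty)$. With Young's inequality we
arrive at
\[
D^2f(0)(h,h)\ge c\|h\|^2-C\|h'\|_\infty^2 .
\]
The self-adjoint operator $H$ on $\TT_\g$ that represents $D^2f(0)$
therefore satisfies $\|h\|\le C(\|Hh\|+\|h'\|_\infty)$. The map
$h\mapsto h'\in C^0$ is compact, so $H$ has finite-dimensional kernel and
closed range. Being self-adjoint, it is Fredholm of index zero.

\emph{Step 3: conclusion.}
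The operators $D\Psi(h)$ are uniformly bounded for small $h$ and take
values in $\TT_{\Psi(h)}$. By \eqref{eq:slope} this implies
$\|Df(h)\|\le C\|\grad(\Psi(h))\|$. Now apply Theorem~\ref{thm:LS}.
\end{proof}

Compactness turns this into an inequality on a whole sublevel set. This
will give a uniform bound on the length of trajectories, in the manner of
Kurdyka's finite-dimensional result \cite{Ku}.

\begin{corollary}\label{cor:LSglobal}
Let $E^*\ge\E(\g_0)$. The set $\CC$ of energy values in $[0,E^*]$ attained
by critical knots in $\A$ is finite and non-empty. There are
$\theta\in[\frac12,1)$ and $c_*>0$ such that
\begin{equation}\label{eq:LSglobal}
\|\grad(\eta)\|\ge c_*\dist(\E(\eta),\CC)^\theta
\qquad\text{for all }\eta\in\A\text{ with }\E(\eta)\le E^*.
\end{equation}
\end{corollary}

\begin{proof}
The set of critical knots in $\A$ with energy at most $E^*$ is non-empty by
Theorem~\ref{thm:main} and compact by Proposition~\ref{prop:PS}. Cover it by
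finitely many relatively open neighbourhoods $U_i$ of its elements
$\eta^i$, as in Proposition~\ref{prop:LSlocal}, with exponents $\theta_i$.
We may assume that $|\E-\E(\eta^i)|\le1$ on $U_i$.

Every critical knot in $U_i$ has energy $\E(\eta^i)$, so $\CC$ is finite.
With $\theta:=\max\theta_i$, inequality \eqref{eq:LSglobal} holds on
$\bigcup U_i$. On the rest of the sublevel set, $\|\grad\|$ has a positive
lower bound by Proposition~\ref{prop:PS}, while $\dist(\E,\CC)\le E^*$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hilbert}]
For $q=2$ the field $\grad$ is locally Lipschitz, by
\cite[Section 6]{KSSvdM} or by Section~\ref{sec:smooth} below. So either
$\g_0$ is critical and the solution is constant, or $\dot\g_t\ne0$ for all
$t$. In the second case $\frac d{dt}\E(\g_t)=-\|\dot\g_t\|^2<0$, and we may
use the energy as the variable of integration. By \eqref{eq:LSglobal},
\begin{equation}\label{eq:length}
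\int_t^\infty\|\dot\g_\tau\|\dd\tau
\le\frac1{c_*}\int_{E_\infty}^{\E(\g_t)}\frac{\dd y}{\dist(y,\CC)^\theta}
\le\frac1{c_*}\int_0^{E^*}\frac{\dd y}{\dist(y,\CC)^\theta}=:\ell .
\end{equation}
Here $\ell<\infty$ because $\CC$ is finite and $\theta<1$. By translation
invariance, $\ell$ and $\theta$ depend on $\g_0$ only through $\sigma$.
Thus $\g_t$ converges in $X$. By Theorem~\ref{thm:main} the limit
$\g_\infty$ is critical, and $E_\infty\in\CC$.

For large $t$, the excess $e(t):=\E(\g_t)-E_\infty$ is less than half the
smallest gap in $\CC$. Then \eqref{eq:LSglobal} and \eqref{eq:length} read
\[
\dot e\le-c_*^2e^{2\theta},\qquad
\|\g_t-\g_\infty\|\le\frac{e(t)^{1-\theta}}{c_*(1-\theta)} .
\]
The first inequality gives $e(t)\le C\exp(-c_*^2t)$ if $\theta=\frac12$,
and $e(t)\le C(1+t)^{-1/(2\theta-1)}$ otherwise. The second then gives the
stated rates.
\end{proof}

\section{Hilbert gradient flows for \texorpdfstring{$q\ge2$}{q>=2}}
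\label{sec:smooth}

Let $q$, $r$ and $\HH$ be as in Theorem~\ref{thm:smooth}, and write
$H^r:=W^{r,2}(\T)$. Then $r>\frac12$, and we use three standard facts; see
\cite[Chapter 2]{BCD}. First, $H^r\subset B^s_{q,2}\subset B^s_{q,q}=W$, so
$\HH$ embeds continuously into $X$. Second, $H^r$ is a Banach algebra in
which every nowhere vanishing function is invertible. Third,
\begin{equation}\label{eq:tame}
\|f_1f_2\|_{H^r}\le C\big(\|f_1\|_\infty\|f_2\|_{H^r}
+\|f_2\|_\infty\|f_1\|_{H^r}\big).
\end{equation}
Constants in this section may also depend on $r$, on the inner product and
on $\g_0$.

\begin{proof}[Proof of Theorem~\ref{thm:smooth}]
\emph{Step 1: local existence and uniqueness.}
By the algebra property and \eqref{eq:P}, the operator $P=P_\g$ restricts to
a bounded projection of $\HH$ onto $\TT_\g\cap\HH$. It depends on
$\g\in\OO\cap\HH$ in a locally Lipschitz way. Let $\Pi$ be the orthogonal
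projection with the same range, and let $P^*$ be the adjoint of $P$ in
$\HH$. From $\Pi P=P$ and $P\Pi=\Pi$ we get $\Pi P^*=\Pi$, and hence
$\Pi(\Id+P-P^*)=P$. Since $P-P^*$ is skew-adjoint, we obtain the
Kerzman--Stein formula \cite{KS}
\[
\Pi=P(\Id+P-P^*)^{-1}.
\]
So $\Pi$ is locally Lipschitz in $\g$. The same is true of $D\E$ by
Proposition~\ref{prop:structure}, and therefore of
$\nabla_\Sigma^\HH\E$. The Picard--Lindel\"of theorem provides a unique
maximal solution on an interval $[0,T_{\max})$.

\emph{Step 2: global existence.}
As in the proof of Theorem~\ref{thm:main}, the solution stays in $\A$ and in
its knot class, and $\frac d{dt}\E(\g_t)=-\|\dot\g_t\|_\HH^2$. Hence it
stays in some $\OO_\Lambda$, and
\begin{equation}\label{eq:holder}
\int_0^{T_{\max}}\|\dot\g_t\|_\HH^2\dd t\le\E(\g_0),\qquad
\|\g_t-\g_\tau\|_\HH\le\sqrt{\E(\g_0)\,|t-\tau|}.
\end{equation}
If $T_{\max}$ were finite, $\g_t$ would converge in $\HH$ to a curve in
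$\OO_\Lambda\cap\HH$ as $t\to T_{\max}$. The solution could then be
continued, a contradiction.

\emph{Step 3: subconvergence.}
By \eqref{eq:holder} we have $\liminf_{t\to\infty}t\|\dot\g_t\|^2_\HH=0$.
Let $t_k\to\infty$ be any sequence with $t_k\|\dot\g_{t_k}\|_\HH^2\to0$, and
put $\eta_k:=\g_{t_k}$. We know that
$Q_{\eta_k}=\Id-\sigma^{-2}\eta_k'\otimes\eta_k'$, where
$\sigma^{-2}\in H^r$ is fixed and $\|\eta_k'\|_\infty=\|\sigma\|_\infty$.
Hence \eqref{eq:tame} and \eqref{eq:holder} give
\[
\|Q_{\eta_k}\|_{H^r}\le C(1+\|\eta_k\|_\HH)\le C(1+\sqrt{t_k}).
\]
For smooth $h$, formula \eqref{eq:P} and the bound
$|\Theta_{\eta_k}^{-1}|\le C$ imply
$\|P_{\eta_k}h\|_\HH\le C_h(1+\sqrt{t_k})$. Consequently
\[
|D\E(\eta_k)P_{\eta_k}h|=|\langle\dot\g_{t_k},P_{\eta_k}h\rangle_\HH|
\le C_h(1+\sqrt{t_k})\|\dot\g_{t_k}\|_\HH\to0 .
\]
This is condition \eqref{eq:weakPS}. By Proposition~\ref{prop:PS} a
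subsequence of $\eta_k$ converges in $X$ to a critical knot. The limit lies
in the knot class of $\g_0$ because $X\subset C^1$.
\end{proof}

\appendix
\section{An equivalent Sobolev--Slobodecki\texorpdfstring{\u{\i}}{j} seminorm}
\label{sec:appendix}

\begin{proof}[Proof of Lemma~\ref{lem:norm}]
Clearly $|\Delta f|\le\omega f$. By \eqref{eq:range} we have $q-p>-1$,
$q-2p<-1$ and $2q-3p=-2-sq$. Hence
\[
\int_0^\infty(vw)^{q-p}(v+w)^{-p}\dd v=Cw^{-1-sq}.
\]
Jensen's inequality and the substitution $w\mapsto yw$ give
\begin{equation}\label{eq:average}
\int_0^{1/2}\!\int_\T\Big(\int_0^1|f(u+yw)-f(u)|\dd y\Big)^q
\frac{\dd u\dd w}{w^{1+sq}}\le[f]^q\int_0^1y^{sq}\dd y .
\end{equation}
The other half of $\omega f$ is treated in the same way, with $v$ and $w$
interchanged. This proves $\|\omega f\|_\mu\le C[f]$.

For the lower bound, write
$m^\pm_wf(u):=\int_0^1f(u\pm yw)\dd y$. For a family
$(\varphi_w)$ of functions on $\T$ put
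\[
N(\varphi_w)^q:=\int_0^{1/4}\|\varphi_w\|_{L^q}^q\,w^{-1-sq}\dd w .
\]
If $w<\frac14$ and $v\in(\frac w2,w)$, then $(u,v,w)$ and $(u,v,\frac w2)$
lie in $\Omega$. The density of $\mu$ is comparable to $w^{-2-sq}$ at both
points, and
\[
m_w^+f(u)-m_{w/2}^+f(u)=\Delta f(u,v,w)-\Delta f(u,v,\tfrac w2).
\]
Take the $q$-th power of the modulus, average over $v\in(\frac w2,w)$, and
integrate against $w^{-1-sq}\dd u\dd w$. This gives
$N(m_w^+f-m_{w/2}^+f)\le C\|\Delta f\|_\mu$. By scaling,
$N(m^+_{w/2}f-f)\le2^{-s}N(m_w^+f-f)$, and the last quantity is finite by
\eqref{eq:average}. Therefore
\[
(1-2^{-s})\,N(m_w^+f-f)\le C\|\Delta f\|_\mu .
\]
The same estimate holds for $m_w^-$. Since $m_w^+f(u)=m_w^-f(u+w)$, we have
\[
f(u+w)-f(u)=(f-m_w^-f)(u+w)+(m_w^+f-f)(u),
\]
and so $N(f(\cdot+w)-f)\le C\|\Delta f\|_\mu$. Finally,
$\|f(\cdot+w)-f\|_{L^q}$ is even in $w$ and at most
$2\|f(\cdot+\frac w2)-f\|_{L^q}$. This yields $[f]\le CN(f(\cdot+w)-f)$ and
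completes the proof.
\end{proof}

\end{document}
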